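\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\roman*),ref=\roman*),font=\textup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
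\DeclareMathOperator{\re}{Re}
\newcommand{\Loc}{\Ind_{\mathrm{loc}}}

\begin{document}

\title[A partitioned index theorem for arbitrary hypersurfaces]{The partitioned manifold index theorem for arbitrary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a possibly noncompact hypersurface $N$ cut a complete Riemannian manifold $M$ in two. We prove that the partitioned index of a Dirac operator on $M$ is the image of the coarse index of the induced operator on $N$, with no hypothesis on the geometry of $M$, of $N$ or of the embedding. This removes all three assumptions from a theorem of Hochs and de Kok. The result extends to every codimension and to Callias operators on incomplete manifolds. We deduce Gromov's band-width and cube inequalities for spin manifolds with noncompact cross-sections of nonzero index, without bounded geometry. We also show that the index of $N$ obstructs complete metrics $g$ whose scalar curvature $\kappa$ is positive, uniformly or not, once distances are measured in $\kappa g$.
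\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}

Let $D$ be a Dirac operator on a complete Riemannian manifold $M$, and let $N$ be a hypersurface that cuts $M$ in two. For compact $N$, Roe \cite{Roe} extracted an integer $\Ind(D;N)$ from the coarse index of $D$, and identified it with the index of the induced operator $D_N$. Higson \cite{Hig} found a short proof. Extensions to compact submanifolds of higher codimension are due to Siegel \cite{Sie}, Schick and Zadeh \cite{SZ} and Zeidler \cite{Zei17}.

If $N$ is noncompact, then both indices are $K$-theory classes, and the expected formula is
\begin{equation}\label{eq:intro}
\Phi(\Ind(D_N))=\Ind(D;N)\quad\in K_*(C^*(N\subseteq M)).
\end{equation}
Here $C^*(N\subseteq M)$ is the Roe algebra of $M$ localized near $N$, and $\Phi$ is induced by the inclusion. Hochs and de Kok \cite[Thm.~2.23]{HK} proved \eqref{eq:intro}, for connected $N$ and odd-dimensional $M$, under three hypotheses:
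\begin{enumerate}
\item the intrinsic distance on $N$ is coarsely equivalent to the distance in $M$;
\item $N$ has a tubular neighbourhood of constant radius;
\item on that neighbourhood, the metric is uniformly comparable to a product.
\end{enumerate}

The other versions known to us also constrain the geometry along $N$. Bunke and Ludewig \cite{BL} assume a product structure near $N$, and so does Lyko \cite{Lyk} in his version for uniform Roe algebras. The wrong-way theorem of Engel and Wulff \cite{EW} asks for a uniform embedding and for bounded geometry near $N$. Hochs and Wang \cite{HW} weaken hypothesis i) and localize the equality to a prescribed neighbourhood of $N$, for uniformly embedded hypersurfaces in spin manifolds of bounded geometry.

The applications inherit such restrictions. Gromov's band-width inequality \cite{Gro18} was proved for compact spin bands with nonzero index by Cecchini \cite{CecNeck} and Zeidler \cite{Zei20}. His cube inequality \cite{GroFour} was proved in the compact spin setting by Wang, Xie and Yu \cite{WXY}. Hochs and Wang \cite{HW} obtain the band-width inequality for noncompact bands that have bounded geometry and uniformly embedded boundary, and whose lower boundary satisfies i).

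\subsection*{Results}

We prove that \eqref{eq:intro} holds for \emph{every} partitioning hypersurface (Corollary \ref{cor:hyp}). Hypotheses i)--iii) are dropped and nothing replaces them. The hypersurface may have infinitely many components, the dimension is arbitrary, the scalars may be real, and a discrete group may act properly.

This is a special case of Theorem \ref{thm:main}. There $N$ has any codimension, and the equality holds in the $K$-theory of the Roe algebra of a space $X$ to which $M$ maps. Theorem \ref{thm:callias} is a companion for Callias operators on arbitrary Riemannian manifolds. It applies in particular to an open neighbourhood of $N$ with its own path metric. For spin manifolds of dimension $n$ with scalar curvature $\kappa$, we draw two conclusions.

The first is that uniform positivity is not needed in the resulting obstruction. If $g$ is complete and $\kappa>0$, then the index of $D_N$ vanishes for the coarse structure given by $\kappa g$ (Corollary \ref{cor:psc}). The factor $\kappa$ cannot in general be improved by a function tending to infinity (Example \ref{ex:cone}), and the map $\Phi$ cannot be omitted (Example \ref{ex:spiral}).

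The second is that every complete spin band of width $\ell$, in which a cross-section has nonzero index, satisfies the sharp inequality
\[
\inf\kappa\le\frac{4\pi^2(n-1)}{n\ell^2}
\]
(Corollary \ref{cor:band}). This is the theorem of Hochs and Wang without its regularity assumptions. Together with the cube inequality for noncompact cross-sections, it follows from a sharp bound on the spectral gap of $D$ by the first Dirichlet eigenvalue of a convex domain (Theorem \ref{thm:gap}).

In \cite{HK}, hypotheses i)--iii) are needed when $M$ is modified into a product. We do not modify $M$. We replace the operator defining $\Ind(D;N)$ by a bounded operator that is an involution outside a tube of arbitrarily small, variable radius. Inside the tube only principal symbols matter. The errors are bounded and locally compact, and the Roe algebra asks for no uniformity beyond that.

Several ingredients are classical. The bounded operator is modelled on the Schr\"odinger-type operator in \cite[Ch.~9]{HR}, which is used for the product case in \cite{HK}. It is a concrete form of the $K$-homological approach in \cite{Sie,Zei17,BL}. We compare indices by the positivity argument of Connes and Skandalis \cite{CS} and its unbounded form due to Kucerovsky \cite{Kuc}. The use of $\kappa g$ is inspired by Hijazi's conformal estimate \cite{Hij}. We treat reduced Roe algebras, bundles of finite rank and trivialized normal bundles only; the support conditions in \cite{BL} and the $C^*$-algebra coefficients in \cite{EW} are not considered.

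\section{Preliminaries}\label{sec:prelim}

Throughout, a countable group $\Gamma$, possibly trivial, acts properly and isometrically on all manifolds and control spaces, and is left out of the notation. All data are $\Gamma$-invariant, apart from the functions, sets and compactly supported operators used to test or localize. Scalars are real or complex. In the real case we complexify whenever we use resolvents, wave operators or symbols. We write $\{S,T\}=ST+TS$.

Manifolds have no boundary until Subsection \ref{sec:bands}. They need not be complete or connected. A map from a Riemannian manifold to a metric space is called $L$-Lipschitz if it increases the lengths of curves by a factor of at most $L$.

\subsection{Dirac operators and multigradings}

Let $M$ be a Riemannian manifold. A \emph{$p$-multigraded Dirac bundle} $S$ over $M$ has a fibre metric, a grading $\gamma$, and anticommuting odd unitaries $\varepsilon_1,\dots,\varepsilon_p$ of square $-1$. It also has an odd, skew-adjoint Clifford action $c$ commuting with the $\varepsilon_j$, with $c(\xi)^2=-|\xi|^2$. An operator is \emph{multigraded} if it commutes with the $\varepsilon_j$. By a \emph{Dirac operator} we mean any odd, multigraded, symmetric first-order differential operator $D$ with $[D,f]=c(df)$.

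Fix $0\le q\le p$. (One can always raise $p$ by formal periodicity.) Put
\[
\sigma_j=\gamma\varepsilon_j\quad(1\le j\le q),\qquad \sigma(y)=\sum_j y_j\sigma_j\quad(y\in\R^q).
\]
Then $\sigma(y)$ is odd and self-adjoint, squares to $|y|^2$, and anticommutes with $c$ and $D$. It commutes with $\varepsilon_{q+1},\dots,\varepsilon_p$, and we regard $L^2(M;S)$ as $(p-q)$-multigraded by these operators.

\begin{definition}
A continuous map $f\colon M\to\R^q$ is \emph{regular} if it is a smooth submersion near $N=f^{-1}(0)$. In that case, let $\nu_1,\dots,\nu_q$ be the orthonormal normal frame along $N$ for which the matrix $(df_i(\nu_j))$ is symmetric and positive definite. The endomorphisms $\omega_j=c(\nu_j)\sigma_j$ of $S|_N$ are even, self-adjoint involutions. They commute with each other, with $c(T^*N)$ and with $\varepsilon_{q+1},\dots,\varepsilon_p$. Hence
\[
S_N=\bigcap_j\ker(\omega_j+1)
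\]
is a $(p-q)$-multigraded Dirac bundle over $N$. We write $D_N$ for any Dirac operator on it.
\end{definition}

\begin{example}\label{ex:odd}
Let $D_0$ be a Dirac operator on an ungraded complex bundle $S_0$, as in \cite{HK}. Take $p=q=1$, $S=S_0\oplus S_0$ and
\[
D=\begin{pmatrix}0&D_0\\D_0&0\end{pmatrix},\qquad
\varepsilon_1=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad\text{so that}\quad
\sigma_1=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Then $\omega_1=\operatorname{diag}(-ic(\nu_1),ic(\nu_1))$. So $S_N$ is $S_0|_N$ graded by $ic(\nu_1)$, which is the convention in \cite{HK}.
\end{example}

\begin{example}
On a spin manifold of dimension $n\ge2$, we use the Clifford-linear spinor bundle, with $p=n$. Then $S_N$ is the Clifford-linear spinor bundle of $N$, up to signs that affect at most the sign of the index. The Lichnerowicz formula and the inequality $|Du|^2\le n|\nabla u|^2$ give Friedrich's estimate
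\begin{equation}\label{eq:friedrich}
\|Du\|^2\ge\frac{n}{4(n-1)}\int_M\kappa|u|^2,\qquad u\in C_c^\infty(M;S).
\end{equation}
\end{example}

\subsection{Roe algebras and indices}

Let $X$ be a proper metric space. Let $\cY=(Y_k)_{k\ge1}$ be an increasing sequence of closed subsets such that every neighbourhood $B_r(Y_k)$ lies in some $Y_l$. An \emph{$X$-module} is a separable Hilbert space $H$ with a nondegenerate representation of $C_0(X)$ and a compatible unitary $\Gamma$-action. Let $\cA$ be the norm closure of the finite propagation operators on $H$. Let $\cJ$ be the closure of those that are also locally compact and supported over some $Y_k$. This is an ideal in $\cA$. We write $S\sim T$ if $S-T\in\cJ$, and $T\gtrsim0$ if the image of $T$ in $\cA/\cJ$ is positive.

For ample $H$ we write $C^*(\cY)=\cJ$. Every $X$-module embeds into an ample one by an isometry of finite propagation, and the induced map on $K$-theory is independent of this isometry \cite[Ch.~4--5]{WY}. If $Y_k=\overline{B_k(Y)}$ for a closed set $Y$, then $C^*(\cY)$ is the localized Roe algebra $C^*(Y\subseteq X)$. It has the same $K$-theory as the Roe algebra of $(Y,d_X|_Y)$.

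Suppose that $H$ is $r$-multigraded. A \emph{cycle} is an odd, self-adjoint, multigraded $F\in\cA$ that is invertible modulo $\cJ$. For small $\delta$, functional calculus maps $C_0(-\delta,\delta)$ into the multigraded part of $\cJ$. In the spectral picture of $K$-theory \cite{Tro}, this defines
\[
\Ind(F)\in K_r(C^*(\cY)).
\]
If $F^2\sim1$, this is the class of the Kasparov module defined by $F$. For complex scalars and $r=0$, it is the image of the even-to-odd part of $F$ under the boundary map $\partial$. The index is additive and vanishes on invertible cycles. It is invariant under norm-continuous homotopies of cycles, and under conjugation by even, multigraded unitaries of finite propagation.

\begin{lemma}[{cf.\ \cite{CS}}]\label{lem:CS}
If $F$ and $F'$ are cycles with $F^2\sim1\sim F'^2$ and $\{F,F'\}\gtrsim0$, then $\Ind(F)=\Ind(F')$.
\end{lemma}
\begin{proof}
For $0\le t\le\pi/2$, we have $(F\cos t+F'\sin t)^2-1\gtrsim0$.
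\end{proof}

\subsection{Controlled manifolds and symbols}

\begin{definition}
A \emph{controlled manifold} is a Riemannian manifold $M$ with a Lipschitz map $\beta\colon M\to X$. A closed set $Z\subseteq M$ is \emph{tame} if $\beta|_Z$ is proper and $\beta(Z)$ lies in some $Y_k$.
\end{definition}

Finite unions and closed subsets of tame sets are tame. Every tame set $Z$ has a tame neighbourhood. Indeed, let $2r(z)$ be the supremum of the radii $\le1$ for which the closed ball around $z$ is compact. Then $r$ is continuous and positive. The union of the closed balls of radius $r(z)$ around the points $z\in Z$ meets $\beta^{-1}(K)$ in a compact set, for every compact $K\subseteq X$. So this union is tame.

The map $\beta$ makes $L^2(M;S)$ an $X$-module, to which $\cA$ and $\cJ$ now refer. Let $\Psi$ be the norm closure of the compactly supported classical pseudodifferential operators of order zero on $S$. The principal symbol is a $*$-homomorphism $\Psi\to C_0(S^*M;\End S)$, whose kernel consists of the compact operators. Let $\cP\subseteq\cA$ be the closure of the finite propagation operators $T$ with $\phi T,T\phi\in\Psi$ for all $\phi\in C_c(M)$. This is a $C^*$-algebra of multipliers of $\Psi$, and it contains the bounded continuous endomorphisms of $S$. The symbol extends to a $*$-homomorphism
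\[
\sym\colon\cP\to C_b(S^*M;\End S).
\]
Fix a locally finite family of real functions $\phi_j\in C_c^\infty(M)$, permuted by $\Gamma$, with supports of diameter at most $1$ and with $\sum_j\phi_j^2=1$.

The next lemma takes the place of all uniformity assumptions. No bound on the variation of $f$ is required.

\begin{lemma}\label{lem:symbol}
Let $T\in\cP$, and let $f$ be a bounded continuous function with tame support.
\begin{enumerate}
\item $[T,f]\in\cJ$.
\item If $f\sym(T)=0$, then $fT\in\cJ$.
\item If $T=T^*$, $f\ge0$ and $f\sym(T)\ge0$, then $fT\gtrsim0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A finite propagation operator $R$ is locally compact as soon as $bR$ is compact for all $b\in C_c(X)$. Viewing $b$ as a function on $M$, we have $bf\in C_c(M)$.

i) We may assume that $T$ has finite propagation. If $b'\in C_c(X)$ equals $1$ on a large enough neighbourhood of $\supp b$, then $b[T,f]=b[T,b'f]$. This is compact, because $[T,b'f]\in\Psi$ has symbol zero. Moreover, $[T,f]$ has finite propagation and is supported over some $Y_l$.

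ii) The map $\Theta(T)=\sum_j\phi_jT\phi_j$ is contractive, and its values have finite propagation. The operator
\[
bf(T-\Theta(T))=\sum_jbf\phi_j[\phi_j,T]
\]
is a finite sum of compact operators. So $f(T-\Theta(T))\in\cJ$ if $T$ has finite propagation, and by continuity for all $T\in\cP$. If $f\sym(T)=0$, then each $f\phi_jT\phi_j$ is compact. Hence $f\Theta(T)\in\cJ$ as well.

iii) Write $T=T_+-T_-$ with positive and negative parts $T_\pm\in\cP$. Then $f\sym(T_-)=0$. So $fT\sim fT_+\sim f^{1/2}T_+f^{1/2}$ by ii) and i).
\end{proof}

A \emph{phase} is an odd, self-adjoint, $(p-q)$-multigraded $P\in\cP$ with symbol $ic(\xi)/|\xi|$. Phases exist. Take a $\Gamma$-invariant family of self-adjoint $P_j\in\Psi$ of norm at most $1$, with this symbol over $\supp\phi_j$. Form $\sum_j\phi_jP_j\phi_j$, and average to obtain its odd, multigraded part.

\subsection{Functional calculus and the coarse index}

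\begin{definition}
Let $h\colon M\to\R^q$ be continuous, possibly zero. Let $B$ be an odd, self-adjoint extension of $D+\sigma(h)$ from $C_c^\infty(M;S)$, commuting with every $\varepsilon_j$ that commutes with $D+\sigma(h)$. We call $B$ \emph{local} if $\dom(B)$ is preserved by all bounded Lipschitz functions on $M$.
\end{definition}

If $D+\sigma(h)$ is essentially self-adjoint, then its closure has the maximal domain and is therefore local. This applies to $D$ if $M$ is complete.

\begin{lemma}\label{lem:calculus}
Let $B$ be local.
\begin{enumerate}
\item If $\psi\in C_0(\R)$, then $\psi(B)\in\cP$ has symbol zero. Furthermore, $a\psi(B)\in\cJ$ for every bounded measurable endomorphism $a$ with tame support.
\item If $\chi$ is a real, odd, continuous function with limit $1$ at $+\infty$, then $\chi(B)$ is a phase.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be bounded, real and $1$-Lipschitz. Then $[B,e^{2sf}]=2se^{2sf}c(df)$ on $\dom(B)$. Differentiating $\|e^{sf}e^{itB}u\|^2$ in $t$ gives $\|e^{sf}e^{itB}e^{-sf}\|\le e^{s|t|}$ for $s>0$. Take for $f$ a truncated distance to a set, and let $s\to\infty$. We find that $e^{itB}$ has propagation at most $|t|$ in $M$. Since $\psi$ and $\chi$ are uniform limits of functions with compactly supported Fourier transforms, $\psi(B)$ and $\chi(B)$ are norm limits of finite propagation operators of the same form.

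By ellipticity, $\dom(B)\subseteq H^1_{\mathrm{loc}}$. So $\phi\psi(B)$ and $\psi(B)\phi$ are compact for $\phi\in C_c(M)$, by Rellich's lemma. This proves the first claim in i). For the second, write $a=af$ with $f$ bounded, continuous and of tame support, and use Lemma \ref{lem:symbol}.

For ii), it is enough to study $\chi(B)\phi$ for $\phi$ supported in a small ball. By i), we may assume that $\hat\chi$ is supported as close to $0$ as we like. Finite propagation then gives $\chi(B)\phi=\chi(B')\phi$, where $B'$ is an operator of the same kind on a closed manifold that agrees with $B$ on a slightly larger ball; see \cite[\S10.3]{HR}. Modulo compact operators, $\chi(B')$ does not depend on the term of order zero, and is pseudodifferential with symbol $ic(\xi)/|\xi|$ by \cite{See}.
\end{proof}

Suppose that the zero set $N$ of a regular map is tame. Then $\beta|_N$ is proper and Lipschitz, so $N$ is complete. Lemmas \ref{lem:symbol} and \ref{lem:calculus}, applied on $N$ with $f=1$, show that
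\[
\Ind_X(D_N):=\Ind\bigl(D_N(1+D_N^2)^{-1/2}\bigr)\in K_{p-q}(C^*(\cY))
\]
is defined and independent of the choice of $D_N$. If $N$ is connected, this is the image under $\beta|_N$ of the coarse index $\Ind(D_N)\in K_{p-q}(C^*(N,d_N))$. For finitely many components it is the sum of such images. If $X=M$ and $Y_k=\overline{B_k(N)}$, we therefore write it as $\Phi(\Ind(D_N))$, whatever the number of components.

\section{The partitioned index, the main theorem and its consequences}\label{sec:main}

In this section, we define the partitioned index in any codimension and compare it with the one in \cite{HK}. We then state the main theorem and give its first applications.

\subsection{Partitions}

\begin{definition}
Let $M$ be a controlled manifold. A \emph{partitioning function} is a Lipschitz map $h\colon M\to\R^q$ with $|h|\le1$ such that, for every $\delta>0$, we have $|h|=1$ and $|dh|\le\delta$ almost everywhere outside some tame set.

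A \emph{cross-section} for a continuous map $h\colon M\to\R^q$ is the zero set of a regular map $f$ with $\langle f,h\rangle>0$ outside a tame set. Cross-sections are tame.
\end{definition}

\begin{example}\label{ex:multi}
Let $M=X$ be complete and connected, and let $x\colon M\to\R^q$ be Lipschitz. Put $Y_k=\{|x|\le k\}$. Then $h=x/\max(1,|x|)$ is a partitioning function. If $x$ is regular, then $x^{-1}(0)$ is a cross-section. This is the multipartitioned setting.
\end{example}

A \emph{partitioning hypersurface} $N\subseteq M$ comes with closed submanifolds with boundary $M_\pm$ such that $M=M_+\cup M_-$ and $N=M_+\cap M_-=\partial M_\pm$. The signed distance $x$ to $N$, positive in $M_+\setminus N$, is $1$-Lipschitz. It is smooth on some neighbourhood of $N$, with $|dx|=1$ there. So it is regular, and $\nu_1$ points into $M_+$. For this $x$, Example \ref{ex:multi} has $C^*(\cY)=C^*(N\subseteq M)$.

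\begin{remark}\label{rem:simple}
In \cite{HK}, the partitioned index is defined for \emph{simple} hypersurfaces. These admit a bounded smooth function $\phi_+$ with bounded gradient that equals the indicator function of $M_+$ outside some $B_R(N)$. Whether all partitioning hypersurfaces are simple is left open in \cite[Rem.~2.12]{HK}. They are. By \cite{GW} there is a smooth $x'$ with $|x-x'|\le1$ and $|dx'|\le2$, and we compose $x'$ with a smooth step function. For our own purposes, a Lipschitz function $\phi_+$ is enough.
\end{remark}

\subsection{The partitioned index}

Let $h$ be a partitioning function, and let $D$ denote a local extension of the Dirac operator. Put
\[
G=(1+D^2)^{-1/4},\qquad F_t=DG^2+t\,G\sigma(h)G\qquad(0\le t\le1).
\]
Each $F_t$ is a phase, by Lemma \ref{lem:calculus}. We will use the strongly convergent integral
\begin{equation}\label{eq:integral}
B(1+B^2)^{-1/2}=\frac2\pi\int_0^\infty B(1+\lambda^2+B^2)^{-1}\,d\lambda,
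\end{equation}
which is valid for every self-adjoint $B$.

\begin{lemma}\label{lem:Ft}
We have $F_t^2\sim(D^2+t^2)(D^2+1)^{-1}$ and $\{F_1,\sigma(h)\}\gtrsim0$.
\end{lemma}
\begin{proof}
For real $\mu\ne0$, let $R_\mu=(D+i\mu)^{-1}$. Since $D$ is local,
\[
[R_\mu,h_j]=-R_\mu c(dh_j)R_\mu .
\]
This has norm $O(\mu^{-2})$. It lies in $\cJ$ by Lemma \ref{lem:calculus}, because $c(dh_j)$ is a norm limit of endomorphisms with tame support. Hence $h_j$ commutes with $G$ modulo $\cJ$. The integrand in \eqref{eq:integral} is $(R_\mu+R_{-\mu})/2$ with $\mu^2=1+\lambda^2$, so $h_j$ also commutes with $F_0$ modulo $\cJ$. Thus, modulo $\cJ$, the operator $\sigma(h)$ commutes with $G$ and anticommutes with $F_0$. As $(1-|h|^2)G\in\cJ$, we obtain $F_t^2\sim F_0^2+t^2G^4$ and $\{F_1,\sigma(h)\}\sim2G^2$.
\end{proof}

\begin{definition}
The \emph{partitioned index} is $\Ind(D;h)=\Ind(F_1)\in K_{p-q}(C^*(\cY))$.
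\end{definition}

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item If $D$ is invertible, then $\Ind(D;h)=0$.
\item Let $M=X$ be complete and connected. There is a homomorphism
\[
\varphi_h\colon K_p(C^*(M))\to K_{p-q}(C^*(\cY)),
\]
independent of $D$, with $\varphi_h(\Ind(D))=\Ind(D;h)$.
\item Suppose in addition that $N$ is a partitioning hypersurface, $D$ is as in Example \ref{ex:odd}, and $h=2\phi_+-1$ with $0\le\phi_+\le1$ as in Remark \ref{rem:simple}. Then $\Ind(D;h)$ is the class $\Ind(D_0;N)$ of \cite[Def.~2.14]{HK}.
\end{enumerate}
\end{proposition}
\begin{proof}
i) By Lemma \ref{lem:Ft}, the $F_t$ form a path of cycles starting at the invertible operator $F_0$.

ii) Work on an ample $p$-multigraded module containing $L^2(M;S)$. If $T$ has propagation at most $r$, and $f$ varies by at most $\delta$ over distances $\le r$, then $\|[T,f]\|$ is at most a universal constant times $\delta\|T\|$; see \cite[\S6.1]{WY}. Applying this on $M\setminus Y_k$ for large $k$ gives $[T,h_j]\in\cJ$ for all $T\in C^*(M)$. Also $(1-|h|^2)T\in\cJ$. So $\sigma(h)$ defines a Kasparov module from the $p$-multigraded part of $C^*(M)$ to the $(p-q)$-multigraded part of $\cJ$. Let $\varphi_h$ be the product with this module, formed on separable subalgebras. By the product formula \cite[Prop.~18.10.1]{Bla}, it maps the class of $F_0$ to the class of $F_0+(1-F_0^2)^{1/2}\sigma(h)\sim F_1$.

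iii) By definition, $\Ind(D_0;N)=\partial[U_+]$, where
\[
U_+=1-\phi_++\phi_+(D_0-i)(D_0+i)^{-1}=(D_0-ih)(D_0+i)^{-1}.
\]
Modulo $\cJ$, the even-to-odd part of $F_1$ is $(D_0-ih)(1+D_0^2)^{-1/2}$. This is $U_+$ times the unitary $(D_0+i)(1+D_0^2)^{-1/2}\in\cA$, on whose class $\partial$ vanishes.
\end{proof}

Accordingly, for a partitioning hypersurface and any $p\ge1$, we write $\Ind(D;N)=\Ind(D;2\phi_+-1)$.

\subsection{The main theorem}

\begin{theorem}[Partitioned manifold index theorem]\label{thm:main}
Let $M$ be a controlled manifold with a local Dirac operator $D$, for example any Dirac operator if $M$ is complete. Let $h\colon M\to\R^q$ be a partitioning function, and let $N$ be a cross-section for $h$. Then
\[
\Ind_X(D_N)=\Ind(D;h)\quad\in K_{p-q}(C^*(\cY)).
\]
\end{theorem}

Sections \ref{sec:product} and \ref{sec:general} contain the proof.

\subsection{Corollaries to the main theorem}

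Applying Theorem \ref{thm:main} with the signed distance as the regular map defining $N$, we obtain the following. By Proposition \ref{prop:basic}, it contains Theorems 2.23, 5.2 and 5.6 of \cite{HK}.

\begin{corollary}\label{cor:hyp}
For every Dirac operator $D$ on a connected, complete Riemannian manifold $M$, and every partitioning hypersurface $N\subseteq M$,
\[
\Phi(\Ind(D_N))=\Ind(D;N).
\]
\end{corollary}

Cobordism invariance of the coarse index, due to Wulff \cite{Wul}, follows in the next form. Compare \cite[Cor.~2.27]{HK}.

\begin{corollary}
Let $(N,M_\pm)$ and $(N',M'_\pm)$ be partitions of a connected, complete manifold $M$ that agree outside some $B_R(N)$. Then $\Ind_M(D_N)=\Ind_M(D_{N'})$ in $K_{p-1}(C^*(N\subseteq M))$.
\end{corollary}
\begin{proof}
Both hypersurfaces are cross-sections for the same partitioning function.
\end{proof}

For the application to scalar curvature, we need a spectral estimate. On closed manifolds it is a form of Hijazi's inequality \cite{Hij}. See \cite{Gr} for versions of that inequality on complete manifolds of finite volume.

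\begin{proposition}\label{prop:hijazi}
Let $(M,g)$ be a complete spin manifold of dimension $n\ge2$ with $\kappa>0$. Then the Dirac operator of the possibly incomplete metric $\kappa g$ has a local extension $\tilde D$ with $\tilde D^2\ge\frac{n}{4(n-1)}$.
\end{proposition}
\begin{proof}
Put $w=\kappa^{1/2}$ and $a=(n/(4(n-1)))^{1/2}$. After the usual unitary identification of $L^2$-spaces, the Dirac operator of $w^2g$ is $w^{-1/2}Dw^{-1/2}$. By \eqref{eq:friedrich} and completeness,
\begin{equation}\label{eq:hardy}
a\|wu\|\le\|Du\|,\qquad u\in\dom(D).
\end{equation}
So $D$ is injective. By operator monotonicity of the square root (the Heinz inequality), there is a bounded operator $Q$ with $\|Q\|^2\le1/a$ and $w^{1/2}=Q|D|^{1/2}$ on $\dom(|D|^{1/2})$. Taking adjoints gives $w^{1/2}=|D|^{1/2}Q^*$ on $\dom(w^{1/2})$. For $s>0$, the operator $w^{1/2}(D+is)^{-1}w^{1/2}$ on $\dom(w^{1/2})$ therefore extends to
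\[
R_s=Q|D|(D+is)^{-1}Q^*.
\]
These operators have norm at most $1/a$. As $s\downarrow0$, they converge strongly to the self-adjoint, odd, multigraded operator $R=Q\sgn(D)Q^*$.

For $u\in C_c^\infty(M;S)$, we have $R_s(w^{-1/2}Dw^{-1/2}+isw^{-1})u=u$. Hence $Rw^{-1/2}Dw^{-1/2}u=u$. So $R$ has dense range and is injective, and $\tilde D=R^{-1}$ is a self-adjoint extension with $\tilde D^2\ge a^2$.

Let $f$ be bounded and Lipschitz for $w^2g$, so that $e=w^{-1}c(df)$ is bounded. By \eqref{eq:hardy}, $f$ preserves $\dom(D)$. The resolvent identity then gives $[R_s,f]=-R_seR_s$. In the limit, $fR=R(f+eR)$. So $f$ preserves the range of $R$, which is $\dom(\tilde D)$.
\end{proof}

\begin{corollary}\label{cor:psc}
Let $(M,g)$ be a connected, complete spin manifold of dimension $n\ge2$ with $\kappa>0$, and let $N$ be a partitioning hypersurface. Measure all distances in $\kappa g$. Suppose that $\beta\colon M\to X$ is Lipschitz, and proper on $\{d(\cdot,N)\le\delta\}$ for some $\delta>0$. Then
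\[
\Ind_X(D_N)=0\quad\in K_{n-1}(C^*(\beta(N)\subseteq X)).
\]
If $\kappa g$ is complete, then one may take $X=(M,\kappa g)$, and the coarse index of $(M,\kappa g)$ vanishes too.
\end{corollary}
\begin{proof}
If $x$ is the signed distance to $N$, then $x/\max(\delta,|x|)$ is a partitioning function. Apply Theorem \ref{thm:main} and Proposition \ref{prop:basic}~i) to the invertible operator $\tilde D$.
\end{proof}

If $\inf\kappa>0$, then $X=(M,g)$ is allowed. So $\Phi(\Ind(D_N))$ obstructs uniformly positive scalar curvature for every $N$. Two examples show the limits of such statements. Both use the fact that the coarse index of Euclidean space is nonzero, and naturality of the assembly map.

\begin{example}\label{ex:cone}
Let $g$ be the rotationally symmetric metric on $\R^n$, $n\ge3$, of a convex, non-flat cone whose tip has been rounded off so that $\kappa>0$. Then $\kappa g$ has a cylindrical end. Let $\mu>0$ be any smooth function tending to infinity. A sufficiently slowly growing radial diffeomorphism $\beta$ onto Euclidean $\R^n$ is Lipschitz for $\mu\kappa g$. It preserves a hyperplane $N$ through the origin, so $\Ind_{\R^n}(D_N)\ne0$ in $K_{n-1}(C^*(\R^{n-1}\subseteq\R^n))$. Thus Corollary \ref{cor:psc} fails with $\mu\kappa g$ in place of $\kappa g$.
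\end{example}

\begin{example}\label{ex:spiral}
The intrinsic index $\Ind(D_N)$ is not an obstruction. Hochs and Wang \cite{HW} make this point for bands; here is an example in $M=S^2\times\R$. Embed $\R$ in $S^2$ as a unit speed spiral. Let $(s,z)$ be normal coordinates on a neighbourhood $O=\{|z|<r(s)\}$ of the spiral, with $r$ smooth and so small that $|ds|\le2$. The function
\[
t=\sqrt{1+s^2}+\frac{z^2}{r(s)^2-z^2}
\]
is proper on $O$. Its graph $N$ is therefore a partitioning hypersurface in $M$. The map $\bigl(s,\sgn(z)(t-\sqrt{1+s^2})\bigr)$ is a Lipschitz homeomorphism from $(N,d_N)$ onto $\R^2$. Hence $\Ind(D_N)\ne0$, whereas $\Phi(\Ind(D_N))=0$ because $\kappa=2$.
\end{example}

\section{Proof of a special case: Callias operators on products}\label{sec:product}

\subsection{Outline of the proof}

The model for Theorem \ref{thm:main} is $N\times\R^q$ with the unbounded potential $\sigma(y)$, where $y$ is the coordinate on $\R^q$. In this section, we show that the model has index $\Ind_X(D_N)$. In Section \ref{sec:general}, we show that both this index and $\Ind(D;h)$ can be computed in an arbitrarily thin tube around $N$, where they agree. We analyse a general class of unbounded potentials, because it is needed again in Section \ref{sec:gen}.

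\subsection{Admissible potentials}

We write $\|\cdot\|_1$ for the sum of the singular values of a linear map. For a locally Lipschitz map $v\colon M\to\R^q$, the singular value decomposition of $dv$ gives the pointwise estimate
\begin{equation}\label{eq:anti}
\{D,\sigma(v)\}=\sum_jc(dv_j)\sigma_j\ge-\|dv\|_1 .
\end{equation}

\begin{definition}
A locally Lipschitz map $h\colon M\to\R^q$ on a controlled manifold is \emph{admissible} if all sets $\{|h|\le R\}$ are tame, and there are $\theta\in[0,2)$ and $C\ge0$ with
\[
\|dh\|_1\le\theta|h|^2+C\quad\text{almost everywhere.}
\]
\end{definition}

\begin{proposition}\label{prop:callias}
Let $h$ be admissible, and put $m=\max(1,|h|)$. Then $B=D+\sigma(h)$ is essentially self-adjoint. The operator $F=B(1+B^2)^{-1/2}$ is a phase with $F^2\sim1$ and $\{F,\sigma(h/m)\}\gtrsim0$.
\end{proposition}
\begin{proof}
Let $v\colon M\to\R^q$ be locally Lipschitz, and let $u\in H^1_{\mathrm{loc}}$ be such that $\supp u\cap\supp v$ is compact. Integration by parts and \eqref{eq:anti} give
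\begin{equation}\label{eq:pair}
2\re\langle Bu,\sigma(v)u\rangle\ge\int_M\bigl(2\langle h,v\rangle-\|dv\|_1\bigr)|u|^2.
\end{equation}

\emph{Step 1: a weighted estimate.} Let $\mathcal D\subseteq H^1_{\mathrm{loc}}$ be the maximal domain of $B$. Let $\mathcal D_0$ consist of those $u\in\mathcal D$ for which $\beta(\supp u)$ is bounded. Cutoff functions on $X$ with small Lipschitz constants show that $\mathcal D_0$ is dense in $\mathcal D$ for the graph norm. If $u\in\mathcal D_0$, then $m$ is proper on $\supp u$.

For $R\ge1$ and $\delta>0$, put $\eta=\min(1,R/m)$ and $v=\max(\eta-\delta,0)\,h/m$. Then $v$ is the composition of $h$ with a radial map of $\R^q$ whose radial and tangential derivatives are at most $\eta/m$ in absolute value. So $\|dv\|_1\le(\eta/m)\|dh\|_1$. Apply \eqref{eq:pair} to $u\in\mathcal D_0$. As $\eta|h|^2/m\le R$, we may let $\delta\to0$ and obtain
\[
\int_M\frac\eta m\bigl((2-\theta)|h|^2-C\bigr)|u|^2\le2\|Bu\|\|u\|.
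\]
Now let $R\to\infty$. Monotone convergence yields a constant $C'$ with
\begin{equation}\label{eq:weighted}
\int_Mm|u|^2\le C'(\|u\|^2+\|Bu\|^2).
\end{equation}
By density, this holds for all $u\in\mathcal D$.

\emph{Step 2: self-adjointness.} Let $\zeta_R=\min(1,\max(0,2-m/R))$. Then $d\zeta_R$ is supported in $\{R\le m\le2R\}$, where $|d\zeta_R|\le|dh|/R\le(2\theta+C)m$. For $u,u'\in\mathcal D_0$, it follows from \eqref{eq:weighted} that
\[
\langle Bu,\zeta_Ru'\rangle-\langle\zeta_Ru,Bu'\rangle=\langle u,c(d\zeta_R)u'\rangle\to0\qquad(R\to\infty).
\]
So $B$ is symmetric on its maximal domain, hence essentially self-adjoint. Its closure is local, and $F$ is a phase by Lemma \ref{lem:calculus}.

\emph{Step 3: the resolvent.} By Lemma \ref{lem:calculus}, $1_{\{m\le R\}}(1+B^2)^{-1/2}\in\cJ$. By \eqref{eq:weighted}, $\|1_{\{m>R\}}(1+B^2)^{-1/2}\|^2\le C'/R$. So $(1+B^2)^{-1/2}\in\cJ$, and $F^2\sim1$.

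\emph{Step 4: positivity.} We argue as in \cite{Kuc}. Put $E=\sigma(h/m)$. With $v=h/m$, \eqref{eq:pair} gives $2\re\langle Bu,Eu\rangle\ge-C\|u\|^2$, first on $C_c^\infty(M;S)$ and then on $\dom(B)$. Given $u\in L^2(M;S)$, put $u_\lambda=(1+\lambda^2+B^2)^{-1}u$. Both $u_\lambda$ and $Bu_\lambda$ lie in $\dom(B)$, so
\begin{align*}
2\re\langle Bu_\lambda,Eu\rangle&=2(1+\lambda^2)\re\langle Bu_\lambda,Eu_\lambda\rangle+2\re\langle B^2u_\lambda,EBu_\lambda\rangle\\
&\ge-C\bigl((1+\lambda^2)\|u_\lambda\|^2+\|Bu_\lambda\|^2\bigr)=-C\langle u_\lambda,u\rangle.
\end{align*}
Integrating as in \eqref{eq:integral}, we find $\{F,E\}\ge-C(1+B^2)^{-1/2}$. The right hand side lies in $\cJ$ by Step 3.
\end{proof}

We write $\Ind(D+\sigma(h))$ for the index of this cycle $F$.

\subsection{The index of the model}\label{sec:model}

Let $N\subseteq M$ be the zero set of a regular map, and suppose that $N$ is tame. Give $M'=N\times\R^q$ the product metric and the control map $\beta'(a,y)=\beta(a)$. Let $S'$ be the pullback of $S|_N$, on which $dy_j$ acts as $c(\nu_j)$.

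Choose a $p$-multigraded Dirac operator $A$ on $S|_N$, for the Clifford action of $T^*N$. Replacing $A$ by $\frac12(A+c(\nu_j)Ac(\nu_j))$ for $j=1,\dots,q$ in turn, we arrange that $A$ anticommutes with all $c(\nu_j)$. It then commutes with the $\omega_j$, and we may take its restriction to $S_N$ as $D_N$. The operator $D'=A+\sum_jc(\nu_j)\partial_{y_j}$ is a Dirac operator on $S'$, and the projection $y\colon M'\to\R^q$ is admissible.

\begin{proposition}\label{prop:product}
We have $\Ind(D'+\sigma(y))=\Ind_X(D_N)$.
\end{proposition}
\begin{proof}
Write $B=D'+\sigma(y)=A+B_0$. Then $A$ and $B_0$ anticommute, and
\[
B_0^2=\sum_j(-\partial_{y_j}^2+y_j^2+\omega_j).
\]
This harmonic oscillator has spectrum in $\{0,2,4,\dots\}$. Its kernel is the range of the isometry
\[
W\colon L^2(N;S_N)\to L^2(M';S'),\qquad Ws=\pi^{-q/4}e^{-|y|^2/2}s.
\]
This isometry is even and multigraded, and it intertwines the actions of $C_0(X)$.

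The smooth sections that are compactly supported along $N$ and of Schwartz class in $y$ form a core for $B$. The projection $WW^*$ preserves this core and commutes with $B$ on it, and $BW=WD_N$. For $u$ in the core and orthogonal to the range of $W$, we have $\|Bu\|^2=\|Au\|^2+\|B_0u\|^2\ge2\|u\|^2$. Hence $B$ is the direct sum of $WD_NW^*$ and an invertible operator.
\end{proof}

\section{Proof of the general case: reduction to a thin tube}\label{sec:general}

\subsection{A local index}

Let $M$ be any controlled manifold, and let $f\colon M\to\R^q$ be continuous with tame zero set. Choose a continuous $\rho\colon M\to[0,1]$ that has tame support and equals $1$ on $f^{-1}(0)$. Choose a phase $P$. Define
\[
T(f,\rho,P)=\sqrt{1-\rho^2}\,\sigma(f/|f|)+\rho^{1/2}P\rho^{1/2}.
\]
The first term extends by zero over $f^{-1}(0)$ to a bounded continuous endomorphism.

In the next lemma, we allow the symbols of $P$ and $P'$ to be arbitrary involutions that anticommute with the $\sigma_j$. The other properties of phases are kept.

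\begin{lemma}\label{lem:compare}
The operators $T=T(f,\rho,P)$ and $T'=T(f',\rho',P')$ are cycles, and $T^2\sim1\sim T'^2$. They have the same index if
\begin{enumerate}
\item $\langle f,f'\rangle\ge0$ at all points where $\rho<1$ and $\rho'<1$; and
\item $\rho\rho'\sym(\{P,P'\})\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:symbol}~i), the functions $\rho^{1/2}$ and $\rho'^{1/2}$ commute with $\cP$ modulo $\cJ$. For bounded continuous $v$, the operators $\{\sigma(v),P\}$ and $\{\sigma(v),P'\}$ have symbol zero. So the mixed terms in $\{T,T'\}$ lie in $\cJ$, by Lemma \ref{lem:symbol}~ii). Therefore
\[
\{T,T'\}\sim2\sqrt{1-\rho^2}\sqrt{1-\rho'^2}\,\frac{\langle f,f'\rangle}{|f||f'|}+\rho\rho'\{P,P'\}.
\]
Taking $T'=T$ gives $T^2\sim1+\rho^2(P^2-1)\sim1$. Under the two conditions, Lemma \ref{lem:symbol}~iii) gives $\{T,T'\}\gtrsim0$, and Lemma \ref{lem:CS} applies.
\end{proof}

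\begin{definition}
The \emph{local index} of $f$ is $\Loc(f)=\Ind(T(f,\rho,P))$, for a phase $P$. By Lemma \ref{lem:compare}, it is independent of $\rho$ and $P$.
\end{definition}

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item If $\langle f,f'\rangle>0$ outside a tame set, then $\Loc(f)=\Loc(f')$.
\item If $U\subseteq M$ is open and contains $f^{-1}(0)$, then $\Loc(f|_U)=\Loc(f)$.
\item Let $h\colon M\to\R^q$ be continuous, with $|h|\le1$ everywhere and $|h|=1$ outside a tame set. If $F$ is a phase with $F^2\sim1$ and $\{F,\sigma(h)\}\gtrsim0$, then $\Ind(F)=\Loc(h)$.
\end{enumerate}
\end{proposition}
\begin{proof}
i) Use Lemma \ref{lem:compare}, with $P=P'$ and with $\rho=\rho'$ equal to $1$ on the tame set.

ii) Choose $\rho$ with support in $U$. The compression $P_U$ of $P$ to $L^2(U;S)$ is a phase on $U$. Indeed, if $\phi,\phi'\in C_c(U)$ and $\phi\phi'=\phi$, then $\phi R(1-\phi')$ is compact for all $R\in\cP$, so compression preserves the condition defining $\cP$ and the symbol. Now $T(f,\rho,P)$ is the direct sum of $T(f|_U,\rho|_U,P_U)$ and the involution $\sigma(f/|f|)$ of $L^2(M\setminus U;S)$.

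iii) Take $\rho=(1-|h|^2)^{1/2}$ and $T=T(h,\rho,F)=\sigma(h)+\rho^{1/2}F\rho^{1/2}$. Then
\[
\{F,T\}\sim\{F,\sigma(h)\}+2\rho\gtrsim0,
\]
and Lemma \ref{lem:CS} applies.
\end{proof}

\subsection{Comparison with the product}

\begin{proposition}\label{prop:tube}
If $f$ is regular and $N=f^{-1}(0)$ is tame, then $\Loc(f)=\Ind_X(D_N)$.
\end{proposition}
\begin{proof}
Let $M'$, $S'$ and $\beta'$ be as in Subsection \ref{sec:model}. By the tubular neighbourhood theorem, there is a continuous function $r\colon N\to(0,1]$ such that
\[
\tau(a,y)=\exp_a\Bigl(\sum_jy_j\nu_j\Bigr)
\]
is a diffeomorphism from $U'=\{(a,y):|y|<r(a)\}$ onto an open set $U\subseteq M$. We need no lower bound on $r$.

Choose a metric connection on $S$ for which $\gamma$ and the $\varepsilon_j$ are parallel. Parallel transport along the normal geodesics identifies $S'|_{U'}$ with $S|_U$. Multiplying by the square root of the Jacobian, we obtain a unitary $L^2(U';S')\cong L^2(U;S)$. It respects $\gamma$, the $\varepsilon_j$, multiplication by functions, and the algebra $\Psi$. The maps $\beta\circ\tau$ and $\beta'$ are a bounded distance apart, because $r\le1$. So this unitary has finite propagation over $X$. It follows that the two control maps define the same tame sets, the same algebras $\cA$, $\cJ$ and $\cP$, and the same indices. We identify $U'$ with $U$ in this way.

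Let $P$ and $P'$ be phases on $U$ for the Clifford actions of $M$ and $M'$, respectively. Their symbols are involutions that anticommute with the $\sigma_j$, and they coincide over $N$. So $\sym(\{P,P'\})\ge0$ over some neighbourhood of $N$. Next, $f(\tau(a,y))=L(a)y+O(|y|^2)$ locally uniformly in $a$, with $L(a)$ positive definite. So $\langle f,y\rangle\ge0$ on some neighbourhood of $N$. Let $U_1\subseteq U$ be an open neighbourhood of $N$ on which both inequalities hold. Compress $P$ and $P'$ to $U_1$. Lemma \ref{lem:compare} then shows that the local index of $f|_{U_1}$, for the structure of $M$, equals the local index of $y|_{U_1}$, for the structure of $M'$. By Proposition \ref{prop:local}~ii), we get $\Loc(f)=\Loc(y)$.

Finally, Propositions \ref{prop:callias} and \ref{prop:local}~iii) give $\Loc(y)=\Ind(D'+\sigma(y))$. This equals $\Ind_X(D_N)$ by Proposition \ref{prop:product}.
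\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be the regular map that defines the cross-section $N$. By Lemma \ref{lem:Ft}, Proposition \ref{prop:local}~iii) applies to $F_1$. Together with Propositions \ref{prop:local}~i) and \ref{prop:tube}, this gives
\[
\Ind(D;h)=\Loc(h)=\Loc(f)=\Ind_X(D_N).\qedhere
\]
\end{proof}

\section{Generalizations}\label{sec:gen}

On an incomplete manifold, $D$ may have no local extension. A potential that blows up at the ends makes such an extension unnecessary, and leads to quantitative results.

\subsection{Callias operators on incomplete manifolds}

\begin{theorem}\label{thm:callias}
Let $h$ be an admissible map on a controlled manifold. Then $D+\sigma(h)$ is essentially self-adjoint, and its index is $\Loc(h)$. In particular, for every cross-section $N$ for $h$,
\[
\Ind(D+\sigma(h))=\Ind_X(D_N).
\]
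The index vanishes if there is a $\delta>0$ such that
\begin{equation}\label{eq:vanish}
\|Du\|^2+\int_M\bigl(|h|^2-\|dh\|_1\bigr)|u|^2\ge\delta\|u\|^2\qquad\text{for all }u\in C_c^\infty(M;S).
\end{equation}
\end{theorem}
\begin{proof}
For the first two statements, combine Propositions \ref{prop:callias}, \ref{prop:local} and \ref{prop:tube}. By \eqref{eq:anti}, the left hand side of \eqref{eq:vanish} is at most $\|(D+\sigma(h))u\|^2$. So \eqref{eq:vanish} implies that $D+\sigma(h)$ is invertible.
\end{proof}

The following consequence extends Cecchini's obstruction for compact hypersurfaces \cite{CecCallias}, in its reduced form.

\begin{corollary}
Let $N$ partition a connected, complete spin manifold of dimension at least $2$. Suppose that $\kappa\ge0$ everywhere, and that $\kappa\ge\kappa_0>0$ on $B_r(N)$ for some $r>0$. Then $\Phi(\Ind(D_N))=0$.
\end{corollary}
\begin{proof}
Let $x$ be the signed distance to $N$, and let $0<t<\kappa_0/4$. Let $h$ be the odd, piecewise linear function of $x$ with slope $t$ for $|x|<r$ and slope $t^2r^2/2$ for $|x|>r$. It is admissible, and
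\[
\kappa/4+h^2-|dh|\ge\min(\kappa_0/4-t,\,t^2r^2/2)
\]
almost everywhere. So \eqref{eq:vanish} follows from \eqref{eq:friedrich}.
\end{proof}

\subsection{A sharp spectral inequality}

Let $\lambda_0(D)$ be the infimum of $\|Du\|^2/\|u\|^2$ over nonzero $u\in C_c^\infty(M;S)$. Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of a bounded domain $\Omega\subseteq\R^q$. The idea of comparing scalar curvature with Dirichlet eigenvalues of model domains is Gromov's \cite{GroProd}. For an interval, the potential used below is the tangent potential familiar from \cite{Zei20}.

\begin{theorem}\label{thm:gap}
Let $\Omega=\Omega_1\times\dots\times\Omega_k\subseteq\R^q$ be a product of bounded, open, convex sets. Let $M$ be a controlled manifold with a map $x=(x_1,\dots,x_k)\colon M\to\Omega$. Suppose that each $x_i$ is $1$-Lipschitz, and that inverse images of compact sets under $x$ are tame. Suppose that $\Loc(x-a)\ne0$ for some $a\in\Omega$. (If $x-a$ is regular, this means that $\Ind_X(D_N)\ne0$ for $N=x^{-1}(a)$.) Then
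\[
\lambda_0(D)\le\lambda_1(\Omega).
\]
Equality holds for the spin-Dirac operator on $M=\R^d\times\Omega$, with $X=\R^d$.
\end{theorem}
\begin{proof}
Let $e^{-\psi_i}$ be a positive first Dirichlet eigenfunction of $\Omega_i$. Then $\psi_i$ is smooth and tends to $+\infty$ at the boundary. It is convex by the theorem of Brascamp and Lieb \cite{BrL}. Put $\psi(y)=\sum_i\psi_i(y_i)$ and $h=(\nabla\psi)\circ x$.

By convexity, $\langle\nabla\psi(y),y-a\rangle\ge\psi(y)-\psi(a)$, which tends to $+\infty$ at $\partial\Omega$. Hence the sets $\{|h|\le R\}$ are tame, and $\langle h,x-a\rangle>0$ outside a tame set. So $\Loc(h)\ne0$ by Proposition \ref{prop:local}~i). The Hessians of the $\psi_i$ are positive semidefinite, so the eigenvalue equations give
\[
\|dh\|_1\le\sum_i(\operatorname{tr}\operatorname{Hess}\psi_i)\circ x_i=\sum_i\bigl(|\nabla\psi_i|^2\circ x_i+\lambda_1(\Omega_i)\bigr)=|h|^2+\lambda_1(\Omega).
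\]
Thus $h$ is admissible, with $\theta=1$. If $\lambda_0(D)>\lambda_1(\Omega)$, then \eqref{eq:vanish} holds, contradicting Theorem \ref{thm:callias}. For the last claim, note that $\|Du\|=\|\nabla u\|$ on $\R^d\times\Omega$.
\end{proof}

\begin{corollary}[Cube inequality]\label{cor:cube}
In Theorem \ref{thm:gap}, let $D$ be the spin-Dirac operator in dimension $n\ge2$. Then $\inf\kappa\le\frac{4(n-1)}n\lambda_1(\Omega)$. If the $\Omega_i$ are intervals of lengths $\ell_i$, this reads
\[
\inf\kappa\le\frac{4\pi^2(n-1)}{n}\sum_{i=1}^q\frac1{\ell_i^2}.
\]
If instead $M$ is open in a complete spin manifold with $\kappa>0$, and the hypotheses of Theorem \ref{thm:gap} hold for the metric $\kappa g$, then $\lambda_1(\Omega)\ge\frac n{4(n-1)}$.
\end{corollary}
\begin{proof}
Bound $\lambda_0$ from below by \eqref{eq:friedrich} in the first case, and by Proposition \ref{prop:hijazi} in the second.
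\end{proof}

\subsection{Noncompact bands}\label{sec:bands}

A \emph{complete band} is a connected Riemannian manifold $V$ with boundary that is complete as a metric space, together with a splitting $\partial V=\partial_-V\sqcup\partial_+V$ into nonempty unions of components. Its \emph{width} is $\ell=d(\partial_-V,\partial_+V)$.

\begin{corollary}[Band-width inequality]\label{cor:band}
Let $V$ be a complete spin band of dimension $n\ge2$ and width $\ell>0$. Let $N$ be either $\partial_-V$, or a partitioning hypersurface of $V$ that lies in the interior and has $\partial_\pm V\subseteq V_\pm$. If $\Ind_V(D_N)\ne0$ in $K_{n-1}(C^*(N\subseteq V))$, then
\[
\inf_V\kappa\le\frac{4\pi^2(n-1)}{n\ell^2}.
\]
\end{corollary}
\begin{proof}
Take $X=V$, which is proper by the Hopf--Rinow theorem, and $Y_k=\overline{B_k(N)}$. If $N$ lies in the interior, let $\hat V$ be the interior of $V$, controlled by the inclusion. If $N=\partial_-V$, let $\hat V$ be $V\setminus\partial_+V$ with an open outer collar attached along $N$. Extend the metric smoothly to the collar, and let $\beta$ be the projection onto $N$ there. This map is Lipschitz if the collar, whose width may vary, is thin enough.

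Let $s$ be the signed distance to $N$, positive on $\partial_+V$. Put
\[
x=\max\bigl(s,\ \ell-d(\cdot,\partial_+V)\bigr)
\]
on $V$, and $x=0$ on the collar. On $V$, this function is $1$-Lipschitz. We have $x\le0$ on $\partial_-V$ and where $s\le-\ell$. We have $x\ge\ell$ on $\partial_+V$ and where $s\ge\ell$. So the set where $s\cdot(x-\ell/2)\le0$ is a closed subset of $V$ contained in $\hat V\cap B_\ell(N)$, and is therefore tame. Propositions \ref{prop:local}~i) and \ref{prop:tube}, applied on $\hat V$, give
\[
\Loc(x-\ell/2)=\Loc(s)=\Ind_V(D_N)\ne0.
\]
By Proposition \ref{prop:local}~ii), the local index is also nonzero on $M=\{0<x<\ell\}$. Inverse images of compact subsets of $(0,\ell)$ are closed in $V$ and lie in $B_\ell(N)$, so they are tame. Now apply Corollary \ref{cor:cube} with $\Omega=(0,\ell)$.
\end{proof}

If the two distances on $\partial_-V$ are coarsely equivalent, then $\Phi$ is an isomorphism, and the hypothesis for $N=\partial_-V$ just says that $\Ind(D_{\partial_-V})\ne0$. This gives the band-width theorem of \cite{HW}, with neither bounded geometry nor a uniformly embedded boundary. The constant is optimal already for compact bands \cite{Gro18}.

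\end{document}
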